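\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\X{\mathfrak X}
\def\Z{\mathbb Z}

\begin{document}

\begin{frontmatter}

\title{Periodic groups with a fixed-point-free automorphism of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic groups admitting a fixed-point-free automorphism of order four are proved to be locally finite. This answers Problem~12.100 of the Kourovka Notebook. The same conclusion is obtained for splitting automorphisms of order four.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{s:intro}

An automorphism $\varphi$ of a group $F$ is {\it fixed-point-free}, or {\it regular}, if $C_F(\varphi)=1$. Equivalently, $\langle\varphi\rangle$ is {\it self-centralizing} in $F\rtimes\langle\varphi\rangle$, that is, it contains its own centralizer. A periodic group with such an automorphism of order $2$ is abelian. For order $4$, Gorenstein and Herstein \cite{GH} proved that a finite group $F$ is soluble with $F'$ nilpotent, and Kov\'acs \cite{Kov} proved that $F''\le Z(F)$ whenever $F$ is locally finite.

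In 1992 Shumyatsky asked whether every periodic group with a regular automorphism of order $4$ is locally finite \cite[Problem 12.100]{Kou}. For residually finite groups this follows from a theorem of Shalev \cite{Sha}. The closest work known to us is that of Sozutov \cite{Soz}, who obtained a positive answer when $F$ has no infinite elementary abelian $\varphi^2$-invariant subgroup. He also showed that the corresponding statement is false for every order divisible by an odd prime.

In this article, Theorem~\ref{t:regular} answers Shumyatsky's question positively, with no additional hypothesis. It is deduced from Theorem~\ref{t:coset}, which describes arbitrary groups having a subgroup of index $2$ outside which every element has order dividing $4$. That theorem also applies to groups with a {\it splitting automorphism of order $4$}, by which we mean an automorphism $\varphi$, possibly trivial, such that $\varphi^4=1$ and $xx^{\varphi}x^{\varphi^2}x^{\varphi^3}=1$ for all $x$. Jabara \cite{Jab} proved that finite groups with such an automorphism are soluble. We show that the second derived subgroup of any such group is locally nilpotent, so that the periodic ones are locally finite. The case $\varphi=1$ is Sanov's solution of the Burnside problem for exponent $4$ \cite{San}.

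A related self-centralizing condition appears in the work of Delizia, Jezernik, Moravec, Nicotera and Parker \cite{DJMNP} on the class $\X$ of groups whose non-cyclic subgroups are all self-centralizing. They test this condition inside the centralizers of elements of prime order \cite[Lemmas 2.2 and 2.3]{DJMNP}. A similar reduction applies to one self-centralizing subgroup of order $4$: the centralizer of its involution can be determined, and it controls the order of every element in a coset of a subgroup of index $2$. The passage from this coset to local finiteness needs a different argument, given in Section~\ref{s:coset}. The plan of enlarging a subgroup by one element of order $4$ at a time goes back to Sanov, but his counting argument requires the square of the new element to lie in the subgroup already. We avoid that requirement for nilpotent subgroups by means of a factorization. As a further application, Theorem~\ref{t:X} extends the classification of locally finite $\X$-groups in \cite{DJMNP} to all periodic $\X$-groups having a subgroup of index $2$.

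Our notation follows \cite{Rob}; thus $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. An element $x$ of $G$ is {\it left Engel} if for each $g\in G$ some commutator $[g,x,\dots,x]$ is trivial. The {\it Hirsch--Plotkin radical} is the largest locally nilpotent normal subgroup. Besides Fitting's Theorem \cite[5.2.8]{Rob}, the proof of Theorem~\ref{t:coset} uses two classical results. Gruenberg's Theorem \cite{Gru}, \cite[12.3.3]{Rob} says that the left Engel elements of a soluble group lie in its Hirsch--Plotkin radical. Schmidt's Theorem \cite[14.3.1]{Rob} says that the class of locally finite groups is closed under extensions.

\section{Groups with a coset of exponent four}
\label{s:coset}

The groups in this section are not assumed to be periodic. Our aim is the following theorem.

\begin{theorem}\label{t:coset}
Let $D$ be a subgroup of index $2$ in a group $G$, and suppose that $g^4=1$ for all $g\in G\setminus D$. Then $G$ has normal subgroups $R\le N\le D$ such that
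\begin{enumerate}
\item[$(1)$] $R$ is locally nilpotent;
\item[$(2)$] $N/R$ is an elementary abelian $2$-group; and
\item[$(3)$] $D/N$ is abelian.
\end{enumerate}
In particular, if $G$ is periodic, then $G$ is locally finite.
\end{theorem}

We remark that $G$ need not be soluble. Razmyslov \cite{Raz} proved that there is an insoluble group of exponent $4$, and its direct product with a group of order $2$ satisfies the hypothesis.

Until the theorem is proved, $G$ and $D$ are as in its statement, and the elements of $G\setminus D$ are called {\it outer}. The hypothesis is inherited by subgroups containing an outer element, and by quotients by normal subgroups contained in $D$.

Let $\psi$ be outer and $x\in D$. As $x\psi^{-1}$ is outer as well,
\begin{equation}\label{e:split}
xx^{\psi}x^{\psi^2}x^{\psi^3}=(x\psi^{-1})^4=1 .
\end{equation}
We set $u_\psi(x)=xx^\psi$, so that \eqref{e:split} reads
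\begin{equation}\label{e:invert}
u_\psi(x)^{\psi^2}=u_\psi(x)^{-1}.
\end{equation}
For $H\le D$ we put
\[
U_\psi(H)=\langle u_\psi(h)\mid h\in H\rangle .
\]
By \eqref{e:invert}, this subgroup is normalized by $\psi^2$.

We begin with two consequences of these identities.

\begin{lemma}\label{l:commute}
Let $\psi$ be outer. If $x,y\in D$ commute, then $u_\psi(x)$ commutes with $u_\psi(y)^\psi$.
\end{lemma}

\begin{proof}
The element $\chi=y^{-1}\psi$ is outer and $x^\chi=x^\psi$, so $u_\chi(x)=u_\psi(x)$. By \eqref{e:invert}, both $\chi^2$ and $\psi^2$ invert this element. Hence it is centralized by
\[
\chi^2\psi^{-2}=y^{-1}\psi y^{-1}\psi^{-1}=\bigl(y^{\psi^3}y\bigr)^{-1}
=\bigl(u_\psi(y)^{\psi^3}\bigr)^{-1}=u_\psi(y)^\psi ,
\]
where the last equality is again \eqref{e:invert}.
\end{proof}

\begin{lemma}\label{l:class2}
Let $\psi$ be outer, and let $X\le D$ be normalized by $\psi^2$. If $[X,X^\psi]=1$, then $X$ is nilpotent of class at most $2$.
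\end{lemma}

\begin{proof}
The subgroup $Z=X\cap X^\psi$ is central in $X$ and normalized by $\psi^2$. Let $x\in X$. Since $X$ and $X^\psi$ commute, \eqref{e:split} can be rearranged as
\[
\bigl(xx^{\psi^2}\bigr)\bigl(x^{\psi}x^{\psi^3}\bigr)=1 .
\]
The first factor lies in $X$ and the second in $X^\psi$, so $xx^{\psi^2}\in Z$. Thus $\psi^2$ induces an automorphism of $X/Z$ which inverts every element. Therefore $X/Z$ is abelian.
\end{proof}

The next lemma gives the factorization mentioned in the introduction.

\begin{lemma}\label{l:factor}
Let $\psi$ be outer and $H\le D$. Write $H_k=H^{\psi^k}$ and $U=U_\psi(H)$. Then
\begin{enumerate}
\item[$(1)$] $[H_0,H_1]\le U\le\langle H_0,H_1\rangle$; and
\item[$(2)$] $\langle H_0,H_1,H_2,H_3\rangle=U^\psi\langle H_0,H_1\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u_\psi$, $V=\langle H_0,H_1\rangle$ and $K=[H_0,H_1]$. Clearly $U\le V$. For $a,b\in H$ we have
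\[
u(a)^{-1}\,u(ab)\,u(b)^{-1}=(a^\psi)^{-1}\,b\,a^\psi\,b^{-1}=[a^\psi,b^{-1}].
\]
These commutators generate $K$, and so (1) holds.

Now $K$ is normal in $V$ and $V=KH_0H_1$. Since
\[
ab^\psi=(ab^{-1})\,u(b)=u(a)\,(a^{-1}b)^\psi
\]
and $K\le U$, we obtain $V=H_0U=UH_1$. In particular, $U$ permutes with both $H_0$ and $H_1$. Conjugating by $\psi^2$, which normalizes $U$, gives $\langle H_2,H_3\rangle=H_2U=UH_3$, so that $U$ also permutes with $H_2$ and $H_3$.

A subgroup which permutes with two subgroups permutes with their join. Hence $U\langle H_1,H_2\rangle$ is a subgroup. It contains $H_0$, because $H_0\le UH_1$, and it contains $H_3$, because $H_3\le UH_2$. Consequently
\[
\langle H_0,H_1,H_2,H_3\rangle=U\langle H_1,H_2\rangle .
\]
The left-hand side is normalized by $\psi$, and $U^{\psi^{-1}}=U^\psi$. So conjugation by $\psi^{-1}$ yields (2).
\end{proof}

We can now adjoin an arbitrary outer element to a nilpotent subgroup.

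\begin{proposition}\label{p:soluble}
If $H$ is a nilpotent subgroup of $D$ and $\psi$ is outer, then $\langle H,\psi\rangle$ is soluble.
\end{proposition}

\begin{proof}
We use induction on the nilpotency class of $H$, the case $H=1$ being clear. We may assume that $G=\langle H,\psi\rangle$. Keep the notation $H_k$, $u$, $U$, $V$ and $K$ from Lemma~\ref{l:factor} and its proof, and put $L=\langle H_0,H_1,H_2,H_3\rangle$. Then $L$ is normal in $G$ and $G=L\langle\psi\rangle$. Set $Z=Z(H)$, and let $X$ be the normal closure in $L$ of the set $\{u(z)\mid z\in Z\}$. By \eqref{e:invert}, $\psi^2$ normalizes $X$.

We claim that $X\le U$. Let $z\in Z$. As $z$ commutes with every element of $H$, Lemma~\ref{l:commute} shows that $U^\psi$ centralizes $u(z)$. By Lemma~\ref{l:factor}\,(2) we have $L=U^\psi V$, so every $L$-conjugate of $u(z)$ is a $V$-conjugate of $u(z)$. Now $z\in Z(H_0)$ and $z^\psi\in Z(H_1)$, while $H_0$ and $H_1$ commute modulo $K$. Hence the image of $u(z)=zz^\psi$ in $V/K$ is central. All $V$-conjugates of $u(z)$ therefore lie in $u(z)K$, which is contained in $U$ by Lemma~\ref{l:factor}\,(1). This proves the claim.

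It follows that $X^\psi\le U^\psi$, and so $X^\psi$ centralizes $u(z)$ for every $z\in Z$. Since $X^\psi$ is normal in $L$, so is $C_L(X^\psi)$, and thus $X\le C_L(X^\psi)$. By Lemma~\ref{l:class2}, the subgroup $W=XX^\psi$ is nilpotent of class at most $2$. It is normalized by $L$ and by $\psi$, so it is normal in $G$.

For $z\in Z$ we have $zz^\psi\in W$. Hence $ZW/W$ is inverted by $\psi$ and centralized by $H$, which makes it an abelian normal subgroup of $G/W$. Finally $ZW\le D$, and the image of $H$ in $G/ZW$ has smaller class than $H$. By induction $G/ZW$ is soluble, and therefore so is $G$.
\end{proof}

To pass from solubility to local nilpotency we need a supply of Engel elements.

\begin{lemma}\label{l:engel}
Let $\varphi$ be outer, and suppose that $t\in D$ is inverted by $\varphi^2$. Then $t^2$ is a left Engel element of $G$.
\end{lemma}

\begin{proof}
By \eqref{e:split} we have $t\,t^\varphi\,t^{-1}(t^\varphi)^{-1}=1$. Thus $A=\langle t,t^\varphi\rangle$ is abelian. It is normalized by $\varphi$ and inverted by $\varphi^2$.

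Let $g\in G$. One of $g$ and $\varphi g$ is outer; call it $\psi$. Then $A^\psi=A^g$. The element $\chi=\varphi^2\psi$ is also outer, and $a^\chi=(a^\psi)^{-1}$ for all $a\in A$. Put $B=\langle A,A^\psi\rangle$, and consider its subgroups
\[
U_\psi(A)=\langle aa^\psi\mid a\in A\rangle
\quad\text{and}\quad
U_\chi(A)=\langle a(a^\psi)^{-1}\mid a\in A\rangle .
\]
By Lemma~\ref{l:factor}\,(1), both contain $[A,A^\psi]=B'$, so both are normal in $B$. As $A$ is abelian, Lemmas~\ref{l:commute} and \ref{l:class2}, applied to $\psi$ and to $\chi$, show that both have class at most $2$. By Fitting's Theorem their product $P$ is nilpotent of class at most $4$.

Computing in the abelian group $B/B'$, we see that $P$ contains $a^2$ and $(a^\psi)^2$ for every $a\in A$. Since $t\in A$ and $t^g\in A^\psi$, it follows that $P$ contains $t^2$ and $[g,t^2]=(t^g)^{-2}t^2$. Therefore $[g,t^2,t^2,t^2,t^2,t^2]=1$.
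\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:coset}$]
Define
\[
\mathcal S=\{\psi^2\mid \psi\in G\setminus D\}
\quad\text{and}\quad
\mathcal T=\{(jk)^2\mid j,k\in\mathcal S\}.
\]
Both sets lie in $D$ and are closed under conjugation in $G$. Hence $N=\langle\mathcal S\rangle$ and $R=\langle\mathcal T\rangle$ are normal in $G$, and $R\le N\le D$. If $j,k\in\mathcal S$, then $j^2=k^2=1$ and so $j$ inverts $jk$. By Lemma~\ref{l:engel}, all elements of $\mathcal T$ are left Engel in $G$.

Let $x\in\mathcal T$. Consider the locally nilpotent subgroups which contain $x$ and are generated by subsets of $\mathcal T$. By Zorn's Lemma there is a maximal one, say $M$. Let $\psi$ be outer and set
\[
M^*=\langle M,M^\psi,M^{\psi^2},M^{\psi^3}\rangle .
\]
This subgroup is also generated by a subset of $\mathcal T$. Any finite subset of $M^*$ lies in $\langle H,H^\psi,H^{\psi^2},H^{\psi^3}\rangle$ for some subgroup $H$ generated by finitely many elements of $M\cap\mathcal T$. Such an $H$ is nilpotent, so $\langle H,\psi\rangle$ is soluble by Proposition~\ref{p:soluble}. By Gruenberg's Theorem, the Hirsch--Plotkin radical of $\langle H,\psi\rangle$ contains the generators of $H$, and hence all the subgroups $H^{\psi^k}$. Thus $M^*$ is locally nilpotent, and maximality forces $M^*=M$.

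We have shown that every outer element normalizes $M$. The outer elements generate $G$, so $M$ is normal and $x$ lies in the Hirsch--Plotkin radical of $G$. As $x\in\mathcal T$ was arbitrary, (1) follows.

Modulo $R$, the elements of $\mathcal S$ and their pairwise products all have order at most $2$. So these elements commute modulo $R$, which gives (2). Modulo $N$, every outer element has order $2$. Thus an outer element inverts each element of $D/N$, and (3) holds.

Periodic locally nilpotent groups are locally finite, so the last assertion follows from Schmidt's Theorem.
\end{proof}

\begin{corollary}\label{c:splitting}
Let $F$ be a group with a splitting automorphism of order $4$. Then $F''$ is locally nilpotent. If $F$ is periodic, then $F$ is locally finite.
\end{corollary}

\begin{proof}
Let a cyclic group $\langle\varphi\rangle$ of order $4$ act on $F$ through the given automorphism. Put $G=F\rtimes\langle\varphi\rangle$ and $D=F\langle\varphi^2\rangle$. The elements of $G\setminus D$ are the elements $x\varphi^{-1}$, with $x\in F$, and their inverses. Since $(x\varphi^{-1})^4=xx^\varphi x^{\varphi^2}x^{\varphi^3}=1$, Theorem~\ref{t:coset} applies. It gives $F''\le D''\le R$. If $F$ is periodic, then so is $G$, and the second assertion follows.
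\end{proof}

For periodic groups the restriction on the index in Theorem~\ref{t:coset} can be removed.

\begin{corollary}\label{c:hughes}
Suppose that a periodic group $G$ has a proper subgroup outside which every element has order dividing $4$. Then $G$ is locally finite.
\end{corollary}

\begin{proof}
The subgroup $K=\langle x\in G\mid x^4\ne1\rangle$ is proper and normal. The quotient $G/K$ has exponent dividing $4$, so it is locally finite by Corollary~\ref{c:splitting} with the trivial automorphism. Choose $g\in G\setminus K$ with $g^2\in K$. Theorem~\ref{t:coset}, applied to $K\langle g\rangle$ and its subgroup $K$, shows that $K$ is locally finite. Hence $G$ is locally finite.
\end{proof}

\section{Periodic groups with self-centralizing subgroups}
\label{s:periodic}

In a periodic group, every element outside a subgroup of index $2$ has even order and therefore centralizes an involution. So the hypothesis of Theorem~\ref{t:coset} can be verified in the centralizers of involutions, just as membership in $\X$ is verified in \cite[Lemma~2.2]{DJMNP}. Sometimes one centralizer is enough.

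\begin{lemma}\label{l:local}
Let $G$ be a periodic group, $D$ a subgroup of index $2$ and $i$ an involution of $G$. Suppose that $i$ is the only involution of $C_G(i)$, and that all elements of $C_G(i)\setminus D$ have order $4$. Then all elements of $G\setminus D$ have order $4$.
\end{lemma}

\begin{proof}
Let $k$ be an involution of $G$, and suppose that $ik$ has even order. The involution of $\langle ik\rangle$ commutes with both $i$ and $k$, so it equals $i$. Then $k\in C_G(i)$ and hence $k=i$. This gives $ik=1$, a contradiction. Thus $ik$ has odd order, and $k$ is conjugate to $i$ in the dihedral group $\langle i,k\rangle$.

Each $g\in G\setminus D$ centralizes some involution. As $D$ is normal, $g$ is therefore conjugate to an element of $C_G(i)\setminus D$.
\end{proof}

The following fact is classical, and we include its short proof.

\begin{lemma}\label{l:order2}
Let $\theta$ be an automorphism of a periodic group $C$ such that $\theta^2=1$ and $C_C(\theta)=1$. Then every element of $C$ has odd order and is inverted by $\theta$.
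\end{lemma}

\begin{proof}
Let $c\in C$ and $t=c^{-1}c^\theta$. Then $\theta$ inverts $t$. An involution in $\langle t\rangle$ would be fixed by $\theta$, so $t$ has odd order. Write $t=s^2$ with $s\in\langle t\rangle$. Then $(cs)^\theta=cts^{-1}=cs$, whence $c=s^{-1}$.
\end{proof}

We now answer Shumyatsky's question.

\begin{theorem}\label{t:regular}
Let $F$ be a periodic group admitting a fixed-point-free automorphism of order $4$. Then $F$ is locally finite, and $F''\le Z(F)$.
\end{theorem}

\begin{proof}
Let $\varphi$ be the automorphism. Set $G=F\rtimes\langle\varphi\rangle$, $i=\varphi^2$ and $D=F\langle i\rangle$. Then $G$ is periodic and $|G:D|=2$. We have $C_G(i)=C\langle\varphi\rangle$, where $C=C_F(i)$. By Lemma~\ref{l:order2}, the elements of $C$ have odd order and are inverted by $\varphi$. Hence $i$ is the only involution of $C_G(i)\cap D=C\times\langle i\rangle$. Every other element of $C_G(i)$ has the form $c\varphi^{\pm1}$ with $c\in C$, and its square is $i$.

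By Lemma~\ref{l:local}, all elements of $G\setminus D$ have order $4$. Therefore $G$ is locally finite by Theorem~\ref{t:coset}. The inclusion $F''\le Z(F)$ now follows from the theorem of Kov\'acs \cite{Kov} quoted in the introduction.
\end{proof}

We close by returning to the class $\X$, which is closed under taking subgroups. Two further results are needed. The first is \v Sunkov's Theorem \cite{Sun}: a periodic group containing an involution with finite centralizer is locally finite. The second is \cite[Theorem~3.7]{DJMNP}, according to which an infinite locally finite $\X$-group is one of the following:
\begin{enumerate}
\item[(a)] a Pr\"ufer group $\Z_{p^\infty}$;
\item[(b)] a group $A\langle w\rangle$, where $A\cong\Z_{2^\infty}$ and $w$ is an element of order $2$ or $4$ which inverts $A$ and satisfies $w^2\in A$;
\item[(c)] a semidirect product of $\Z_{p^\infty}$, with $p$ odd, by a non-trivial cyclic group of order dividing $p-1$ acting fixed-point-freely.
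\end{enumerate}

\begin{theorem}\label{t:X}
Every periodic $\X$-group with a subgroup of index $2$ is locally finite.
\end{theorem}

\begin{proof}
Let $G$ be such a group and let $|G:D|=2$. By \v Sunkov's Theorem we may assume that every involution of $G$ has infinite centralizer. Let $y\in G\setminus D$. In view of Theorem~\ref{t:coset}, it is enough to show that $y^4=1$.

Let $y_0$ generate the Sylow $2$-subgroup of $\langle y\rangle$, and put $y_r=y_0^{2^r}$ for $r\ge 1$. Then $y_0\notin D$. The subgroup $C_D(y_0)$ is centralized by $y_0$ and does not contain $y_0$, so it is cyclic by the definition of $\X$. Hence $C_G(y_0)$ is finite. On the other hand, one of the elements $y_r$ is an involution. So there is a least $r$ for which $E=C_G(y_r)$ is infinite, and we have $r\ge1$ and $y_r\ne1$.

The image of $y_{r-1}$ in $E/\langle y_r\rangle$ is an involution. The preimage of its centralizer normalizes $\langle y_{r-1}\rangle$, and is finite because $C_G(y_{r-1})$ is finite. By \v Sunkov's Theorem, $E/\langle y_r\rangle$ is locally finite. Thus $E$ is an infinite locally finite $\X$-group.

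Since $y\in E$, the subgroup $E\cap D$ has index $2$ in $E$, which excludes (a). Since $y_r\in Z(E)$, case (c) is also impossible. Therefore $E=A\langle w\rangle$ as in (b). The group $A$ has no subgroup of index $2$, so $A\le D$ and $y=aw$ for some $a\in A$. Then $y^2=w^2$, and so $y^4=1$.
\end{proof}

Consequently the periodic $\X$-groups with a subgroup of index $2$ all appear in the lists of \cite[Theorems 2.1 and 3.7]{DJMNP}. Periodicity alone is not sufficient here, since the Tarski monsters of prime exponent \cite{Ols} are $\X$-groups.

\end{document}
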